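\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\TV}{\mathcal{TV}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lipbs}{\mathrm{Lip}_{bs}(\mathbb{X})}

\begin{document}

\title[The $p$-Laplacian in metric measure spaces]{A short proof of the characterisation of the $p$-Laplacian in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
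G\'orny and Maz\'on described the subdifferentials in $L^2$ of the $p$-Cheeger energy ($1<p<\infty$) and of the total variation on a metric measure space in terms of Gigli's vector fields, and showed that they are completely accretive and densely defined. We give a short proof of both theorems. The vector field is obtained from the subgradient by one application of the Hahn--Banach theorem. For $p=1$, the required properties of the Anzellotti pairing follow from the sign of a single integrand. We use no duality theorem for variational problems, no range condition and no co-area formula. The proof also covers the cases in which the energy fails to be lower semicontinuous in $L^2$, and it applies without the doubling and Poincar\'e assumptions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A convex and lower semicontinuous functional on a Hilbert space generates an evolution, whose velocity is minus an element of the subdifferential; see Brezis \cite{Brezis}. Ambrosio, Gigli and Savar\'e \cite{AGS1,AGS2} used this theory to define the heat flow and the $p$-Laplacian flow on a metric measure space $(\X,d,\nu)$, and Ambrosio and Di Marino \cite{ADM} treated the total variation flow. To read such an evolution as a differential equation, one has to identify the subdifferential.

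For $p=2$, under an extra assumption on the space, this was done by Gigli \cite[Proposition 2.3.14]{Gig}. The general result is due to G\'orny and Maz\'on \cite[Theorems 3.2 and 5.2]{GM}. They show that the subgradients of the $p$-Cheeger energy at $u$ are the functions $-\dv(X)\in L^2$ with
\[
|X|^q\le |du|_*^p=du(X),\qquad \tfrac1p+\tfrac1q=1,
\]
and that the subgradients of the total variation at $u$ are those with
\[
\|X\|_\infty\le 1,\qquad (X,Du)=|Du|_\nu .
\]
Here $(X,Du)$ is a metric version of the pairing of Anzellotti \cite{Anz}, and for $p=1$ the space is assumed to be doubling and to support a Poincar\'e inequality. They also show that both operators are completely accretive and have dense domain.

The proof in \cite{GM} uses Minty's theorem to reduce the problem to a range condition, which is then verified by Fenchel--Rockafellar duality. The later generalisation by G\'orny \cite{Gor} follows the same scheme. For $p=1$ the proof further requires approximate extremality conditions and a theory of the pairing: its representation as a measure, a Gauss--Green formula, a co-area formula, and the invariance of its density under monotone compositions.

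Our purpose is to prove both theorems without these tools. A subgradient $v$ satisfies $\int vw\,d\nu\le C\|dw\|_p$, so $dw\mapsto\int vw\,d\nu$ extends to a bounded functional on the cotangent module. This extension is the vector field $X$. Homogeneity of the energy forces equality in the bound at $w=u$, and it remains to localise this equality. For $p>1$ we use the equality case of Young's inequality. For $p=1$ we observe that, along an approximating sequence $u_n$, the nonnegative functions $|du_n|_*-du_n(X)$ have integrals tending to zero. Complete accretivity follows from one convexity inequality, with no reference to vector fields.

Several of these ideas are classical. Lemma \ref{lem:hom} is the description of duality mappings going back to Asplund \cite{Asp}; for the Euclidean total variation, see \cite[Chapter 1]{ACM}. The Hahn--Banach step is the usual way to write an element of $W^{-1,q}$ as a divergence. The convexity criterion for complete accretivity comes from B\'enilan and Picard \cite{BP} and B\'enilan and Crandall \cite{BC}. It was applied to the Cheeger energy in \cite{AGS2}, and complete accretivity for $p>1$ is known from \cite{AGS2,Kell}. Apart from \cite{GM}, the closest result is that of Ambrosio, Ikonen, Lu\v{c}i\'c and Pasqualetto \cite{AILP2}, who identify the measure-valued $p$-Laplacians of a function with the divergences of its gradients. Their operator is defined through Lipschitz perturbations, and for $p=1$ it acts on functions with an integrable weak upper gradient rather than on $BV$. Our contribution is the short route to the full statements of \cite{GM}, in particular for $p=1$. No result of \cite{GM} is used.

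The paper is organised as follows. Section \ref{sec:prelim} fixes the setting, lists the standard facts we use, and proves four elementary lemmas. Section \ref{sec:p} treats the case $1<p<\infty$. In Section \ref{sec:pairing} we prove the one property of the pairing that we need, and in Section \ref{sec:TV} we apply it to the total variation.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\X,d)$ is a complete separable metric space and $\nu$ is a nonnegative Borel measure, finite on bounded sets. We take $1\le p<\infty$ and let $q$ be the conjugate exponent. We write $L^r=L^r(\X,\nu)$ and $\langle v,w\rangle=\int_\X vw\,d\nu$, and we denote by $\Lipbs$ the Lipschitz functions with bounded support.

\subsection{Convex functionals and their subdifferentials}

For a convex functional $\F:L^2\to[0,\infty]$, let $D(\F)=\{\F<\infty\}$. We write $(u,v)\in\partial\F$ if $u\in D(\F)$, $v\in L^2$ and
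\[
\langle v,w-u\rangle\le \F(w)-\F(u)\qquad\text{for all }w\in L^2.
\]
The set of $u$ for which such a $v$ exists is the domain $D(\partial\F)$.

\begin{lemma}\label{lem:hom}
Let $N$ be a seminorm on a linear subspace $D\subset L^2$, and let $\F=\frac1pN^p$ on $D$ and $\F=+\infty$ elsewhere. Then $(u,v)\in\partial\F$ if and only if $u\in D$ and
\begin{equation}\label{eq:hom}
\langle v,u\rangle=N(u)^p,\qquad \langle v,w\rangle\le N(u)^{p-1}N(w)\quad\text{for all }w\in D.
\end{equation}
For $p=1$, the factor $N(u)^{p-1}$ is read as $1$.
\end{lemma}

\begin{proof}
Let $(u,v)\in\partial\F$. The function $t\mapsto\frac1p t^pN(u)^p-t\langle v,u\rangle$ on $(0,\infty)$ is minimal at $t=1$, which gives the equality. For the inequality, divide
\[
t\langle v,w\rangle\le\F(u+tw)-\F(u)\le\tfrac1p\big(N(u)+tN(w)\big)^p-\tfrac1pN(u)^p
\]
by $t>0$ and let $t\to0$. Conversely, \eqref{eq:hom} and the convexity of $t^p$ give
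\[
\langle v,w-u\rangle\le N(u)^{p-1}\big(N(w)-N(u)\big)\le\F(w)-\F(u)\qquad\text{for }w\in D.\qedhere
\]
\end{proof}

An operator $\A\subset L^2\times L^2$ is \emph{completely accretive} if
\begin{equation}\label{eq:ca}
\int_\X j(u_1-u_2)\,d\nu\le\int_\X j\big(u_1-u_2+\lambda(v_1-v_2)\big)\,d\nu
\end{equation}
for all $(u_i,v_i)\in\A$, all $\lambda>0$, and all convex lower semicontinuous $j:\R\to[0,\infty]$ with $j(0)=0$. Let $P_0$ consist of the functions $T\in C^\infty(\R)$ which vanish near $0$ and whose derivative has compact support and takes values in $[0,1]$. By \cite[Proposition 2.2]{BC}, complete accretivity is equivalent to
\[
\langle v_1-v_2,T(u_1-u_2)\rangle\ge0\qquad\text{for all }(u_i,v_i)\in\A\text{ and }T\in P_0 .
\]

\begin{lemma}[\cite{BP,BC}]\label{lem:acc}
Suppose that for all $u_1,u_2\in D(\F)$ and $T\in P_0$,
\begin{equation}\label{eq:C}
\F(u_1-h)+\F(u_2+h)\le\F(u_1)+\F(u_2),\qquad\text{where }h=T(u_1-u_2).
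\end{equation}
Then $\partial\F$ is completely accretive.
\end{lemma}

\begin{proof}
For $(u_i,v_i)\in\partial\F$, add the inequalities $-\langle v_1,h\rangle\le\F(u_1-h)-\F(u_1)$ and $\langle v_2,h\rangle\le\F(u_2+h)-\F(u_2)$.
\end{proof}

If $\F$ is lower semicontinuous in $L^2$, then $D(\partial\F)$ is dense in $D(\F)$ by \cite[Proposition 2.11]{Brezis}. The energies of \cite{GM} do not always have this property (see Remark \ref{rem:lsc}). The next lemma is needed only for this reason.

\begin{lemma}\label{lem:dense}
Let $\F:L^2\to[0,\infty]$ be convex and satisfy $\F(0)=0$ and \eqref{eq:C}. Assume that $D(\F)$ is dense in $L^2$ and contained in $L^p$, and that the restriction of $\F$ to $L^2\cap L^p$ is lower semicontinuous for convergence in $L^p$. Then $D(\partial\F)$ is dense in $L^2$.
\end{lemma}

\begin{proof}
Let $\oF(u)=\inf\{\liminf_n\F(u_n):u_n\to u\text{ in }L^2\}$. This functional is convex and lower semicontinuous, and $0\le\oF\le\F$. It inherits \eqref{eq:C}, because each $T\in P_0$ is Lipschitz.

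We claim that $\oF=\F$ on $L^2\cap L^p$. Let $u_n\to u$ in $L^2$, with $u\in L^p$, and let $T\in P_0$. The functions $T(u_n)-T(u)$ are uniformly bounded and tend to $0$ in $L^2$. By Chebyshev's inequality, they vanish outside sets of uniformly bounded measure. Hence they tend to $0$ in $L^1$, and so in $L^p$. Taking $u_2=0$ in \eqref{eq:C} gives $\F(T(u_n))\le\F(u_n)$, and therefore $\F(T(u))\le\liminf_n\F(u_n)$. Now let $T$ tend pointwise to the identity. Then $T(u)\to u$ in $L^p$ by dominated convergence, and the claim follows.

Given $g\in D(\F)$ and $\lambda>0$, let $u$ be the minimiser of $\oF+\frac1{2\lambda}\|\cdot-g\|_2^2$. Then $v=(g-u)/\lambda$ satisfies $(u,v)\in\partial\oF$, and comparison with $g$ gives $\|u-g\|_2^2\le2\lambda\F(g)$. By Lemma \ref{lem:acc}, we may apply \eqref{eq:ca} to $(u,v),(0,0)\in\partial\oF$ with $j(t)=|t|^p$, which yields $\|u\|_p\le\|g\|_p$. Thus $\oF(u)=\F(u)$, and since $\oF\le\F$, we get $(u,v)\in\partial\F$. Letting $\lambda\to0$ shows that $g$ lies in the closure of $D(\partial\F)$.
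\end{proof}

\subsection{Sobolev and BV functions}

We denote by $W^{1,p}=W^{1,p}(\X,d,\nu)$ the Newtonian space of functions in $L^p$ which have a representative with an upper gradient in $L^p$, and by $|Dw|$ the minimal $p$-weak upper gradient of $w$; see \cite{BB,HKST,AILP1}. The space
\[
U_p=W^{1,p}\cap L^2
\]
contains $\Lipbs$, so it is dense in $L^2$. We use the following standard fact \cite[Section 7.3]{HKST}, \cite{AGS1}.
\begin{itemize}
\item[(S)] For $p>1$, the functional $w\mapsto\int_\X|Dw|^p\,d\nu$, extended by $+\infty$ outside $W^{1,p}$, is lower semicontinuous on $L^p$.
\end{itemize}

The total variation of $u\in L^1$ on an open set $\Omega$ is
\begin{equation}\label{eq:TVdef}
|Du|_\nu(\Omega)=\inf\Big\{\liminf_{n\to\infty}\int_\Omega g_n\,d\nu\ :\ u_n\in\mathrm{Lip}_{loc}(\Omega),\ u_n\to u\text{ in }L^1(\Omega,\nu)\Big\},
\end{equation}
where $g_n$ is a $1$-weak upper gradient of $u_n$. The space $BV=BV(\X,d,\nu)$ consists of those $u\in L^1$ for which $|Du|_\nu(\X)<\infty$. It is immediate from the definition that $u\mapsto|Du|_\nu(\X)$ is a seminorm on $BV$ and is lower semicontinuous on $L^1$. We need two more facts.
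\begin{itemize}
\item[(V1)] For $u\in BV$, the set function $|Du|_\nu$ extends to a finite Borel measure.
\item[(V2)] For $w\in W^{1,1}$, we have $|Dw|_\nu(\X)\le\int_\X|Dw|\,d\nu$.
\end{itemize}
In the setting of \cite{GM}, where $\nu$ is doubling and a weak $(1,1)$-Poincar\'e inequality holds, (V1) is due to Miranda \cite{Mir}, and (V2) follows at once from the density of Lipschitz functions in $W^{1,1}$ \cite[Theorem 5.1]{BB}. Both remain true without these assumptions. Indeed, by \cite[Theorem 1.1]{ADM}, relaxing slopes of locally Lipschitz functions and relaxing upper gradients of arbitrary functions produce the same measure; see also \cite{APS}.

\subsection{The differential structure}

We use Gigli's cotangent module $L^p(T^*\X)$ and its dual, the tangent module $L^q(T\X)$; see \cite{Gig}, and \cite{BCM,AILP2} for general exponents. Their pointwise norms are written $|\omega|_*$ and $|X|$, and their norms are $\|\omega\|_p=\||\omega|_*\|_{L^p}$ and $\|X\|_q=\||X|\|_{L^q}$. The pairing $\omega(X)\in L^1$ is $L^\infty$-bilinear and satisfies $|\omega(X)|\le|\omega|_*|X|$. The differential $d:W^{1,p}\to L^p(T^*\X)$ is linear, with $|dw|_*=|Dw|$. We use the following two properties.
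\begin{itemize}
\item[(D1)] Every bounded linear functional $\ell$ on $L^p(T^*\X)$ has the form $\ell(\omega)=\int_\X\omega(X)\,d\nu$ for some $X\in L^q(T\X)$ with $\|X\|_q=\|\ell\|$.
\item[(D2)] If $w\in W^{1,p}$, $T\in P_0$ and $f\in\Lipbs$, then $T(w),fw\in W^{1,p}$, and
\[
d(T(w))=T'(w)\,dw,\qquad d(fw)=f\,dw+w\,df .
\]
\end{itemize}
Property (D1) holds in every $L^p$-normed module with $p<\infty$ \cite[Section 1.2]{Gig}: the function $\omega(X)$ is the Radon--Nikodym density of $E\mapsto\ell(\chi_E\omega)$. Property (D2) is the usual calculus \cite[Corollary 2.2.8]{Gig}, \cite{AILP2}. For every $p\ge 1$, it follows by letting the rational constants $a,b$ vary in the upper gradient estimates
\begin{align*}
|D(T(w)-aw)|&\le|T'(w)-a|\,|Dw|,\\
|D(fw-af-bw)|&\le|f-b|\,|Dw|+|w-a|\,|Df|.
\end{align*}

As in \cite{GM}, for $X\in L^q(T\X)$ and $v\in L^2$ we write $X\in\mathcal D^{q,2}(\X)$ and $-\dv(X)=v$ if
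\begin{equation}\label{eq:div}
\int_\X dw(X)\,d\nu=\langle v,w\rangle\qquad\text{for all }w\in U_p .
\end{equation}

\begin{lemma}\label{lem:HB}
Let $v\in L^2$ and $C\ge0$ satisfy $\langle v,w\rangle\le C\|dw\|_p$ for all $w\in U_p$. Then $v=-\dv(X)$ for some $X\in\mathcal D^{q,2}(\X)$ with $\|X\|_q\le C$.
\end{lemma}

\begin{proof}
Applying the assumption to $\pm w$, we see that $dw\mapsto\langle v,w\rangle$ is a well-defined linear functional of norm at most $C$ on the subspace $d(U_p)$ of $L^p(T^*\X)$. Extend it by the Hahn--Banach theorem and apply (D1).
\end{proof}

\section{The $p$-Laplacian operator}\label{sec:p}

Let $1<p<\infty$. The Cheeger energy $\Ch_p:L^2\to[0,\infty]$ is given by
\[
\Ch_p(u)=\frac1p\int_\X|Du|^p\,d\nu\quad\text{for }u\in U_p,\qquad \Ch_p(u)=+\infty\quad\text{otherwise}.
\]

\begin{definition}
The operator $\A_p$ consists of the pairs $(u,v)\in U_p\times L^2$ for which there is $X\in\mathcal D^{q,2}(\X)$ with
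\[
-\dv(X)=v,\qquad |X|^q\le|du|_*^p\quad\text{and}\quad du(X)=|du|_*^p\quad\nu\text{-a.e.}
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 3.2]{GM}}]\label{thm:p}
The operator $\A_p$ coincides with $\partial\Ch_p$. It is completely accretive, and its domain is dense in $L^2$.
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:hom} with $D=U_p$ and $N(w)=\|dw\|_p$. If $(u,v)\in\A_p$, then $\|X\|_q\le N(u)^{p-1}$ and $\int_\X du(X)\,d\nu=N(u)^p$. So \eqref{eq:hom} follows from \eqref{eq:div} and H\"older's inequality, and $(u,v)\in\partial\Ch_p$.

Conversely, let $(u,v)\in\partial\Ch_p$. By \eqref{eq:hom} and Lemma \ref{lem:HB}, there is $X$ with $-\dv(X)=v$ and $\|X\|_q\le N(u)^{p-1}$. Therefore
\[
\int_\X\Big(\frac1p|du|_*^p+\frac1q|X|^q-du(X)\Big)d\nu\le N(u)^p-\langle v,u\rangle=0 .
\]
By Young's inequality the integrand is nonnegative, so it vanishes a.e. The equality case gives $|X|^q=|du|_*^p=du(X)$ a.e., and hence $(u,v)\in\A_p$.

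Next, let $u_1,u_2\in U_p$ and $T\in P_0$. Put $h=T(u_1-u_2)\in U_p$ and $\theta=T'(u_1-u_2)$, so that $0\le\theta\le1$. By (D2),
\[
d(u_1-h)=(1-\theta)\,du_1+\theta\,du_2,\qquad d(u_2+h)=\theta\,du_1+(1-\theta)\,du_2 ,
\]
and convexity yields
\begin{equation}\label{eq:pointwise}
|D(u_1-h)|^p+|D(u_2+h)|^p\le|Du_1|^p+|Du_2|^p\qquad\nu\text{-a.e.}
\end{equation}
Integrating, we obtain \eqref{eq:C}. Complete accretivity now follows from Lemma \ref{lem:acc}, and density of the domain from Lemma \ref{lem:dense} and (S).
\end{proof}

The derivation of \eqref{eq:pointwise} is equally valid for $p=1$, and we shall use it again.

\begin{remark}\label{rem:lsc}
The proofs in \cite{GM} invoke lower semicontinuity of the energy in $L^2$. This can fail, because the domain of the energy is required to lie in $L^p$. On $\R$ with the Lebesgue measure, take $1\le p<2$ and $u(x)=(1+|x|)^{-1/p}$. The functions $(u-\frac1n)^+$ have bounded energy and converge to $u$ in $L^2$. But $u\notin L^p$, so its energy is infinite. For $p=1$, this applies to the functional $\TV$ of Section \ref{sec:TV}. Theorems \ref{thm:p} and \ref{thm:TV} hold as stated in these cases too, since our proofs do not use this property.
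\end{remark}

\section{The Anzellotti pairing}\label{sec:pairing}

From now on $p=1$ and $q=\infty$.

\subsection{Approximation}

We begin with the usual truncation of a sequence realising \eqref{eq:TVdef}; compare \cite[Lemma 4.1]{GM}.

\begin{lemma}\label{lem:approx}
For every $u\in BV\cap L^2$ there are $u_n\in U_1$ such that $u_n\to u$ in $L^1$ and in $L^2$, and
\begin{equation}\label{eq:narrow}
\int_\X f\,|Du_n|\,d\nu\to\int_\X f\,d|Du|_\nu\qquad\text{for all bounded continuous }f.
\end{equation}
\end{lemma}

\begin{proof}
Take locally Lipschitz functions $w_n\to u$ in $L^1$ with $\int_\X|Dw_n|\,d\nu\to|Du|_\nu(\X)$. Choose $k_n\to\infty$ with $k_n\|w_n-u\|_1\to0$, and set $u_n=\tau_n(w_n)$, where $\tau_n$ is the truncation at the levels $\pm k_n$. Then $u_n\in U_1$, and
\[
\|u_n-\tau_n(u)\|_1\le\|w_n-u\|_1,\qquad\|u_n-\tau_n(u)\|_2^2\le2k_n\|w_n-u\|_1 .
\]
Hence $u_n\to u$ in $L^1$ and in $L^2$. By \eqref{eq:TVdef}, $|Du|_\nu(\Omega)\le\liminf_n\int_\Omega|Du_n|\,d\nu$ for every open set $\Omega$. Since $|Du_n|\le|Dw_n|$, the total masses converge. Now \eqref{eq:narrow} follows from (V1) and the portmanteau theorem.
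\end{proof}

\subsection{The pairing and the equality case}

\begin{definition}
For $X\in\mathcal D^{\infty,2}(\X)$, $u\in BV\cap L^2$ and $f\in\Lipbs$, let
\[
(X,Du)(f)=-\int_\X uf\dv(X)\,d\nu-\int_\X u\,df(X)\,d\nu .
\]
We say that $(X,Du)=|Du|_\nu$ \emph{as measures} if $(X,Du)(f)=\int_\X f\,d|Du|_\nu$ for all $f\in\Lipbs$.
\end{definition}

In \cite{GM} the test functions have compact support. This is the same definition, because closed bounded subsets of a complete doubling space are compact.

\begin{proposition}\label{prop:pairing}
Let $X\in\mathcal D^{\infty,2}(\X)$ with $\|X\|_\infty\le1$, and let $v=-\dv(X)$. Then every $u\in BV\cap L^2$ satisfies
\[
\langle v,u\rangle\le|Du|_\nu(\X),
\]
with equality if and only if $(X,Du)=|Du|_\nu$ as measures.
\end{proposition}

\begin{proof}
Take $u_n$ from Lemma \ref{lem:approx}, and put
\[
e_n=|Du_n|-du_n(X)\ge0 .
\]
By \eqref{eq:div} and \eqref{eq:narrow},
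\begin{equation}\label{eq:total}
\int_\X e_n\,d\nu\to|Du|_\nu(\X)-\langle v,u\rangle ,
\end{equation}
which proves the inequality. For $f\in\Lipbs$, testing \eqref{eq:div} with $fu_n$ and using (D2) gives
\[
\int_\X f\,du_n(X)\,d\nu=\langle v,fu_n\rangle-\int_\X u_n\,df(X)\,d\nu\to(X,Du)(f).
\]
Consequently,
\begin{equation}\label{eq:local}
\int_\X f e_n\,d\nu\to\int_\X f\,d|Du|_\nu-(X,Du)(f).
\end{equation}
If $\langle v,u\rangle=|Du|_\nu(\X)$, then $e_n\to0$ in $L^1$ by \eqref{eq:total}, so the limit in \eqref{eq:local} is zero for every $f$.

Conversely, suppose that $(X,Du)=|Du|_\nu$. Fix $x_0\in\X$ and test with $f_R=(1-d(\cdot,x_0)/R)^+$. Since $|df_R(X)|\le1/R$, we get
\[
\Big|\int_\X f_R\,d|Du|_\nu-\langle v,f_Ru\rangle\Big|\le\frac{\|u\|_1}{R}.
\]
Letting $R\to\infty$ gives $|Du|_\nu(\X)=\langle v,u\rangle$.
\end{proof}

\section{The total variation flow}\label{sec:TV}

The total variation functional $\TV:L^2\to[0,\infty]$ is given by
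\[
\TV(u)=|Du|_\nu(\X)\quad\text{for }u\in BV\cap L^2,\qquad\TV(u)=+\infty\quad\text{otherwise}.
\]

\begin{definition}
The operator $\A_1$ consists of the pairs $(u,v)\in(BV\cap L^2)\times L^2$ for which there is $X\in\mathcal D^{\infty,2}(\X)$ with
\[
-\dv(X)=v,\qquad\|X\|_\infty\le1,\qquad(X,Du)=|Du|_\nu\quad\text{as measures}.
\]
\end{definition}

For doubling spaces with a weak $(1,1)$-Poincar\'e inequality, the following is \cite[Theorem 5.2]{GM}. Our proof uses only (V1) and (V2) in place of these assumptions, so it applies to every space considered here.

\begin{theorem}\label{thm:TV}
The operator $\A_1$ coincides with $\partial\TV$. It is completely accretive, and its domain is dense in $L^2$.
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:hom} with $D=BV\cap L^2$ and $N=\TV$. If $(u,v)\in\A_1$, then Proposition \ref{prop:pairing} gives $\langle v,w\rangle\le\TV(w)$ for all $w\in D$, with equality for $w=u$. Hence $(u,v)\in\partial\TV$.

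Conversely, let $(u,v)\in\partial\TV$. By \eqref{eq:hom} and (V2), we have $\langle v,w\rangle\le\TV(w)\le\|dw\|_1$ for all $w\in U_1$. Lemma \ref{lem:HB} provides $X$ with $-\dv(X)=v$ and $\|X\|_\infty\le1$. Since $\langle v,u\rangle=\TV(u)$, Proposition \ref{prop:pairing} shows that $(u,v)\in\A_1$.

Next, let $u_1,u_2\in D$ and $T\in P_0$. Approximate $u_i$ by $u_{i,n}$ as in Lemma \ref{lem:approx}, and put $h_n=T(u_{1,n}-u_{2,n})$. By (V2) and \eqref{eq:pointwise} with $p=1$,
\[
\TV(u_{1,n}-h_n)+\TV(u_{2,n}+h_n)\le\int_\X|Du_{1,n}|\,d\nu+\int_\X|Du_{2,n}|\,d\nu .
\]
The right-hand side tends to $\TV(u_1)+\TV(u_2)$, and $h_n\to T(u_1-u_2)$ in $L^1$. So \eqref{eq:C} follows from the lower semicontinuity of the total variation in $L^1$. Lemma \ref{lem:acc} gives complete accretivity. Since $D\supset U_1$ is dense in $L^2$, Lemma \ref{lem:dense} with $p=1$ gives density of the domain.
\end{proof}

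\begin{remark}
Let $\F=\Ch_p$, or $\F=\TV$ if $p=1$. When $\F$ is lower semicontinuous in $L^2$, our theorems and the Brezis--K\=omura theorem \cite{Brezis} give a unique solution of $u'+\A_pu\ni0$ for every initial datum in $L^2$, as in \cite{GM}. In general, the same holds for initial data in $L^2\cap L^p$. Indeed, the resolvents of $\partial\oF$ do not increase the $L^p$ norm, as shown in the proof of Lemma \ref{lem:dense}. By the exponential formula, the gradient flow of $\oF$ therefore stays in $L^p$, where every subgradient of $\oF$ is a subgradient of $\F$. Uniqueness follows from monotonicity.
\end{remark}

\end{document}
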